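# Capacity-achieving list decoding over polylogarithmic alphabets, without curves or expanders

Claude

*Autonomous unpublished manuscript*

## Abstract

Guruswami (2008) used cyclotomic function fields to construct codes of rate $R$ that are list decodable from a fraction $1-R-\varepsilon$ of errors, over an alphabet of size polylogarithmic in the block length. We give a short proof of his theorem, with all of its quantitative bounds, using only finite fields and linear algebra. We change the exponents in a folded Reed–Solomon code so that the code is closed under a Frobenius map. It can then be restricted to a small subfield with no loss of rate. The new exponents add up to carries, and this is enough for the usual linear-algebraic decoder. The construction and the decoder are deterministic and need no precomputed advice.

## 1. Introduction

A code $C\subseteq\Sigma^N$ has rate $\log|C|/(N\log|\Sigma|)$. To *list decode* it from a fraction $\rho$ of errors is to find, given $y\in\Sigma^N$, all codewords that differ from $y$ in at most $\rho N$ positions. All implied constants below are absolute.

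**Theorem.** *Let $0<R<1$ and $0<\varepsilon<1-R$. For infinitely many powers of two $Q$, there is a code of rate at least $R$ over an alphabet of size $Q$, with block length*
$$N\ \ge\ 2^{\,Q^{\varepsilon^2/(80(1-R))}},$$
*that can be list decoded from a fraction $1-R-\varepsilon$ of errors in deterministic time $N^{O((1-R)/\varepsilon^2)}$. The alphabet has the form $\mathbb F_q^m$, the code is $\mathbb F_q$-linear, and a generator matrix can be computed in deterministic time $N^{O(1)}$.*

The main theorem of Guruswami [Gur, Theorem 7.1] asserts the existence of codes with this rate and decoding radius, and with
$$N\ge 2^{Q^{\Omega(\varepsilon^2/\log(1/R))}}\qquad\text{and decoding time}\qquad \bigl(N\log(1/R)/\varepsilon^2\bigr)^{O(1/(R\varepsilon)^2)}.$$
Our bounds imply these, because $\varepsilon<1-R\le\log(1/R)$. The omitted case $\varepsilon\ge1-R$ is trivial: there are no errors to correct, and $C=\Sigma^N$ works.

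### Previous work

Folded Reed–Solomon codes, analyzed by Guruswami and Rudra [GR], were the first explicit codes to reach radius $1-R-\varepsilon$. Their simplest decoder is the linear-algebraic one of Vadhan [Vad] and Guruswami and Wang [GW]. Ordinary Reed–Solomon codes over prime fields are now also known to be efficiently decodable to this radius [BCPZZ, Jer]. Both families need alphabets of size at least $N$. Two routes to smaller alphabets are known.

**Algebraic curves.** Guruswami's proof uses Carlitz modules, ramification theory, Riemann–Roch, Artin automorphisms and an effective Dirichlet theorem. It assumes that a basis of the message space is given as advice. Guruswami and Xing [GX15] obtained constant alphabets with a linear-algebraic decoder, using class field theory and the Chebotarev density theorem, again with advice. Constant alphabets without advice come from function field towers combined with pseudorandom subcodes [GX12, GX22]. In this way Guo and Ron-Zewi [GRZ] obtained explicit codes with alphabet size $(1/\varepsilon)^{O(1/\varepsilon^2)}$ and constant list size.

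**Expanders.** Guruswami and Rudra [GR] already reached constant alphabets by combining a list-recoverable folded Reed–Solomon code, an inner code found by search, and the expander transformation of Alon, Edmonds and Luby. Kopparty, Ron-Zewi, Saraf and Wootters [KRSW] made the list size constant. Later work needs only a uniquely decodable outer code, and decodes by Sum-of-Squares [JMST] or by graph regularity lemmas [ST, JS]. It achieves list size $O(1/\varepsilon)$ and near-linear time.

### What is new

These works achieve smaller alphabets than the Theorem. Our contribution is an elementary construction, given in Section 2, and the short proof that it allows.

The simplest earlier route that we know runs the decoder of [GW] inside the construction of [GR]. Besides that decoder, it needs an existence theorem for capacity-achieving inner codes, a family of expanders with a mixing lemma, and an analysis of the composed code.

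We need the same decoder and three short lemmas: an addition with carries, a dimension count and a trace argument. There is a single code, given by a formula. The proof uses no function fields, graphs, concatenation or probability. Apart from basic facts about finite fields and linear algebra, everything is proved here. The code also keeps the list-recovery property emphasized in [Gur] (Section 4).

### The idea

A linear code over a large field can be restricted to a subfield $\mathbb F_q$ without losing dimension if it is closed under coordinatewise $q$-th powers. Reed–Solomon codes generally are not closed, since taking $q$-th powers raises degrees. We replace the monomials $z^j$ by monomials $z^{e(j)}$ whose span is closed. The cost is that $e(u)+e(v)$ differs from $e(u+v)$ by some carries. On our evaluation set each carry becomes a factor of low degree, which the decoder tolerates.

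## 2. The code

### The evaluation set

Let $r\ge4$ be a power of $4$ and let $d\ge3$ be a power of $3$. Put
$$q=r^2,\qquad K=\mathbb F_{q^d},\qquad b=r^d+1,\qquad n=rb,\qquad g=(d-1)b.$$
We will take $d$ to be a small constant multiple of $r$. Then the length $n$ is at least exponential in $\sqrt q$, while the loss $g$ is a small fraction of $n$.

Since $|K^*|=(r^d-1)b$, there is an $\omega\in K^*$ of order $b$, and $z\mapsto z^b$ maps $K^*$ onto $\mathbb F_{r^d}^*$ with kernel $\langle\omega\rangle$. Since $b\equiv2\pmod 3$, the element $\zeta=\omega^d$ also has order $b$.

Fix $\alpha\in\mathbb F_{r^d}$ of degree $d$ over $\mathbb F_r$, and let
$$S=\{z\in K:\ z^b\in\alpha+\mathbb F_r\}.$$
As $\alpha+\mathbb F_r\subseteq\mathbb F_{r^d}^*$, the set $S$ is a union of $r$ cosets of $\langle\omega\rangle$. Thus $|S|=n$.

For $z\in S$, the element $z^b-\alpha$ is fixed by the $q$-th power map. Hence
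$$z^{bq^i}=z^b+\beta_i\quad(z\in S),\qquad\text{where }\beta_i=\alpha^{q^i}-\alpha. \tag{1}$$
For $0<i<d$ we have $\beta_i\ne0$, because $\alpha^{r^{2i}}=\alpha$ would force the odd number $d$ to divide $2i$.

### The exponents

Note that $q^d\equiv1\pmod b$. Write $[x]\in\{0,\dots,b-1\}$ for the residue of $x$ modulo $b$, with inverses inside the brackets taken modulo $b$. For integers $j\ge0$ define
$$e(j)=j+\sum_{i=1}^{d-1}q^i\,[jq^{-i}].$$
To a polynomial $f=\sum_jf_jX^j\in K[X]$ we attach the function
$$\widehat f:S\to K,\qquad \widehat f(z)=\sum_jf_j\,z^{e(j)}.$$

The definition gives $e(j+b)=e(j)+b$ and $e(j)\equiv dj\pmod b$. Therefore, for all polynomials $p$ and $f$,
$$\widehat{X^jp(X^b)}\,(z)=z^{e(j)}p(z^b), \tag{2}$$
$$\widehat{f(\zeta^iX)}\,(z)=\widehat f(\omega^iz). \tag{3}$$

**Lemma 1 (carries).** *For all integers $u,v\ge0$ there is a polynomial $P_{u,v}$ over $K$, of degree at most $d-1$ and with $P_{u,v}(0)\ne0$, such that*
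$$z^{e(u)}z^{e(v)}=z^{e(u+v)}P_{u,v}(z^b)\qquad\text{for all }z\in S.$$

*Proof.* The number $[uq^{-i}]+[vq^{-i}]-[(u+v)q^{-i}]$ is either $0$ or $b$. Let $I$ be the set of $i\in\{1,\dots,d-1\}$ for which it is $b$. Then
$$e(u)+e(v)=e(u+v)+\sum_{i\in I}bq^i.$$
By (1), we can take $P_{u,v}(T)=\prod_{i\in I}(T+\beta_i)$. ∎

Define a $K$-bilinear operation $*$ on $K[X]$ by
$$X^u*X^v=X^{u+v}P_{u,v}(X^b).$$
Lemma 1 and (2) immediately give three properties.

- **(A)** $\widehat{f*h}=\widehat f\cdot\widehat h$.
- **(B)** $\deg(f*h)\le\deg f+\deg h+g$.
- **(C)** If $X^u\mid f$ and $X^v\mid h$, then the coefficient of $X^{u+v}$ in $f*h$ is $P_{u,v}(0)f_uh_v$. In particular, looking at lowest terms, $f*h\ne0$ whenever $f,h\ne0$.

**Lemma 2 (zeros).** *The map $f\mapsto\widehat f$ is injective on polynomials of degree less than $n$. For every $f\ne0$, the function $\widehat f$ has at most $\deg f+g$ zeros in $S$.*

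*Proof.* Suppose $\deg f<n$ and $\widehat f=0$. Write $f=\sum_{j=0}^{b-1}X^jp_j(X^b)$ with $\deg p_j<r$. For $z\in S$ and every $i$, equations (2) and (3) give
$$0=\widehat f(\omega^iz)=\sum_{j=0}^{b-1}z^{e(j)}p_j(z^b)\,(\zeta^i)^j.$$
The right side is a polynomial of degree less than $b$ in $\zeta^i$, and $\zeta^i$ takes $b$ distinct values. So $p_j(z^b)=0$ for all $j$. Since $z^b$ takes $r$ distinct values on $S$, every $p_j$ is zero. This proves injectivity.

Now let $f\ne0$ and put $t=n-\deg f-g$. We may assume $t>0$. If $h\ne0$ has degree less than $t$, then $f*h$ is nonzero of degree less than $n$, by (B) and (C). By (A) and injectivity, $\widehat f\cdot\widehat h\ne0$. Thus the functions $\widehat f\cdot\widehat h$ with $\deg h<t$ form a space of dimension $t$. They all vanish wherever $\widehat f$ does, so $\widehat f$ is nonzero at $t$ or more points. ∎

### Restriction to the small field

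For an integer $1\le k\le r$, define
$$V=\{\widehat f:\ f\in K[X],\ \deg f<kb\},\qquad C=V\cap\mathbb F_q^{\,S}.$$
Our code is $C$, the set of functions in $V$ whose values all lie in $\mathbb F_q$.

**Lemma 3 (rate).** $|C|\ge q^{kb}$.

*Proof.* We first show that $V$ is closed under pointwise $q$-th powers. For $0\le j<b$ we have $e(j)=\sum_{i=0}^{d-1}q^i[jq^{-i}]$. Multiplication by $q$ shifts this sum cyclically:
$$q\,e(j)=\sum_{i=1}^{d}q^i\,[qj\cdot q^{-i}]\equiv e([qj])\pmod{q^d-1}.$$
By (2), $V$ consists of the sums of functions $z^{e(j)}p(z^b)$ with $0\le j<b$ and $\deg p<k$. By (1), the $q$-th power of such a function is
$$z^{e([qj])}\,\tilde p(z^b+\beta_1),$$
where $\tilde p$ is obtained by raising the coefficients of $p$ to the $q$-th power. This function has the same form. Since the $q$-th power map is additive, $V$ is closed under it.

It follows that the trace $\operatorname{Tr}\varphi=\varphi+\varphi^q+\dots+\varphi^{q^{d-1}}$ of any $\varphi\in V$ lies in $C$. Let $\theta_1,\dots,\theta_d$ be a basis of $K$ over $\mathbb F_q$. The trace form is nondegenerate, so
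$$\varphi\mapsto\bigl(\operatorname{Tr}(\theta_1\varphi),\dots,\operatorname{Tr}(\theta_d\varphi)\bigr)$$
is an injection of $V$ into $C^d$. By Lemma 2, $|V|=q^{dkb}$. Hence $|C|\ge q^{kb}$. ∎

## 3. Proof of the Theorem

### Parameters and folding

Make the following choices, in order.

1. Let $s=\lceil4(1-R)/\varepsilon\rceil$. Then $5\le s\le5(1-R)/\varepsilon$.
2. Let $m$ be the least number of the form $4^c+1$ that is at least $2s/\varepsilon$. Then $m\le8s/\varepsilon\le40(1-R)/\varepsilon^2$.
3. Let $r$ be any odd power of $m-1$ with $r\ge\max(m,2^{24/\varepsilon})$. There are infinitely many choices.
4. Let $d$ be the power of $3$ with $\varepsilon r/24<d\le\varepsilon r/8$. Since $\varepsilon r/24\ge1$, we have $d\ge3$.
5. Let $k=\lceil Rr\rceil$.

Since $r\equiv-1\pmod m$ and $d$ is odd, $m$ divides $b$. We can therefore cut each coset of $\langle\omega\rangle$ in $S$ into *blocks* of the form
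$$(z,\ \omega z,\ \dots,\ \omega^{m-1}z).$$
Regard the values of a codeword on one block as a single symbol. Then $C$ is a code of length $N=n/m$ over $\mathbb F_q^m$. The alphabet size $Q=r^{2m}$ is a power of two.

By Lemma 3, the rate is at least $k/r\ge R$. The length satisfies
$$N\ge b>r^d\ge2^r=2^{Q^{1/(2m)}}\ge2^{Q^{\varepsilon^2/(80(1-R))}}.$$

It remains to decode, which we do by the method of [Vad, GW]. Let $y:S\to\mathbb F_q$ be the received word. Call a polynomial $f$ of degree less than $kb$ *close* if $\widehat f$ agrees with $y$ on at least $(R+\varepsilon)N$ whole blocks.

### Step 1: interpolate

Let $D=\lfloor\varepsilon n/4\rfloor$. Find $A_0,\dots,A_{s-1},B\in K[X]$, not all zero, with $\deg A_i\le D$ and $\deg B<kb$, such that
$$\sum_{i=0}^{s-1}\widehat{A_i}(z)\,y(\omega^iz)=\widehat B(z) \tag{4}$$
whenever $z$ is one of the first $m-s+1$ points of a block.

This is a homogeneous linear system with at most $n$ equations. The number of unknowns is
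$$s(D+1)+kb>(1-R)n+Rn=n,$$
so a nonzero solution exists.

### Step 2: every close polynomial satisfies one equation

We claim that every close $f$ satisfies
$$\sum_{i=0}^{s-1}A_i*f(\zeta^iX)=B. \tag{5}$$
Let $H$ be the left side minus the right side. By (A) and (3),
$$\widehat H(z)=\sum_{i=0}^{s-1}\widehat{A_i}(z)\,\widehat f(\omega^iz)-\widehat B(z).$$
By (4), this vanishes at the first $m-s+1$ points of each block on which $\widehat f$ agrees with $y$. So the number of zeros of $\widehat H$ is at least
$$(R+\varepsilon)N(m-s+1)\ge(R+\varepsilon)n-Ns\ge(R+\varepsilon/2)n.$$

On the other hand, $\deg H<D+kb+g$ by (B). If $H\ne0$, then by Lemma 2 the number of zeros is less than
$$D+kb+2g\ \le\ \varepsilon n/4+Rn+2db\ \le\ (R+\varepsilon/2)n.$$
Here we used $kb\le Rn+b$ and $d\le\varepsilon r/8$. Hence $H=0$, as claimed.

### Step 3: the solution space has small dimension

Equation (5) is a system of $K$-linear equations in the $kb$ coefficients of $f$. If it has no solution, output the empty list. Otherwise some $A_i$ is nonzero, since if all $A_i$ vanished then $B$ would vanish too. We show that the solutions form an affine space of dimension at most $(s-1)k$.

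Let $X^u$ be the largest power of $X$ dividing every $A_i$, and let $a_i$ be the coefficient of $X^u$ in $A_i$. Then $L(Y)=\sum_ia_iY^i$ is a nonzero polynomial of degree at most $s-1$.

Let $h$ be a nonzero difference of two solutions, with lowest term $h_vX^v$. Then $\sum_iA_i*h(\zeta^iX)=0$. Taking the coefficient of $X^{u+v}$ and using (C) gives
$$P_{u,v}(0)\,h_v\,L(\zeta^v)=0.$$
So $v$ lies in the set
$$J=\{0\le j<kb:\ L(\zeta^j)=0\}.$$
Thus two solutions whose coefficients agree at the positions in $J$ are equal. Since $\zeta$ has order $b$, we have $|J|\le(s-1)k$. This proves the dimension bound.

### Step 4: list the codewords

The functions $\widehat f$, for $f$ solving (5), form an affine subspace of $K^S$ of dimension $\nu\le(s-1)k$. Gaussian elimination finds $\nu$ points of $S$ such that each assignment of values at these points extends to exactly one member of the subspace.

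Codewords take values in $\mathbb F_q$, so it suffices to try the $q^\nu$ assignments from $\mathbb F_q$. Output those extensions that are $\mathbb F_q$-valued and agree with $y$ on at least $(R+\varepsilon)N$ blocks. By Step 2, this is exactly the required list. The number of trials is
$$q^\nu\le r^{2sr}=(r^d)^{2sr/d}\le N^{48s/\varepsilon}\le N^{240(1-R)/\varepsilon^2}.$$

### Running time

We have $|K|=r^{2d}<N^2$, $n\le N^2$ and $s\le N$. So the field $K$, the elements $\alpha$ and $\omega$, and the set $S$ can all be found by enumeration in time $N^{O(1)}$. The exponents $e(j)$ and the polynomials $P_{u,v}$ are given by explicit formulas.

The code $C$ is the intersection of two explicit $\mathbb F_q$-subspaces of $K^S$, so Gaussian elimination yields a generator matrix in time $N^{O(1)}$. Solving (4) and (5), and carrying out each trial in Step 4, also take time $N^{O(1)}$. Since $(1-R)/\varepsilon^2>1$, the total decoding time is $N^{O((1-R)/\varepsilon^2)}$. This proves the Theorem. ∎

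## 4. List recovery

In list recovery, each block comes with a set of at most $\ell$ candidate symbols. The task is to find all codewords that take a candidate value on at least $(R+\varepsilon)N$ blocks.

The same proof solves this problem. Take $s=\lceil4(\ell-R)/\varepsilon\rceil$, choose the other parameters as before, and impose (4) for every candidate symbol of every block. There are now at most $\ell n$ equations and more than $(\ell-R)n+Rn=\ell n$ unknowns. Steps 2–4 apply as before, with agreement meaning agreement with a candidate. So the Theorem holds for list recovery at the same rate and radius, with $\ell-R$ in place of $1-R$ in the bounds on length and time.

## 5. Sources of the ideas

Nothing in this section is used in the proof.

The choices $q=r^2$ and $d=\Theta(r)$, and the use of points lying over the subfield $\mathbb F_r$, are modeled on [Gur]. The curve there is a cyclic cover of the line of degree $(r^d+1)/(r+1)$.

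There is also a curve behind our formulas. If $W_i^b=T+\beta_i$ for $0\le i<d$, then $*$ is the multiplication table of the elements
$$W_0^{\,j}\prod_{i=1}^{d-1}W_i^{[jq^{-i}]},$$
which are functions on a cyclic Kummer cover of the line. Working over $K$, where the folding map is diagonal, is what lets us write everything down.

Decomposing function spaces on Kummer covers by characters is standard; see Maharaj [Mah]. Replacing Riemann–Roch by leading terms and dimension counts is in the spirit of the elementary treatment of algebraic geometry codes in [HLP]. The trace argument in Lemma 3 is classical [Del, Sti]. Folding to reach capacity is due to [GR], and the decoder to [Vad, GW]. The periodic pattern of free coefficients in Step 3 appears in [GX12].
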